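\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fU}{\mathfrak U}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Multiple del Pezzo fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

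\begin{abstract}
Mori and Prokhorov divided the multiple fibers of terminal $3$-fold del Pezzo
fibrations into eleven numerical types, and left open whether two of them,
$I_{2,6}$ and $I_8$, exist. We construct both on Mori fiber spaces. When the
anticanonical divisor is relatively nef, we also determine for every type the
possible degrees of the general fiber: exactly three of the numerically
admissible pairs do not occur. The examples of high degree come from reducible
degenerations of $\bP^2$, of a quadric, and of a quartic del Pezzo surface,
whose components are permuted by an automorphism with one fixed point. The
obstructions come from the Lefschetz number of the monodromy and from
multiplier ideals.
\end{abstract}

\maketitle

\section{Introduction}

Del Pezzo fibrations are among the end products of the Minimal Model Program
for $3$-folds. They have sections, so multiple fibers can appear only when the
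total space is singular. The study of these fibers was begun by Mori and
Prokhorov \cite{MP09}. Our purpose is to decide which of their numerical
possibilities actually exist.

The ground field is $\bC$. Following \cite{MP09}, a \emph{weak del Pezzo
fibration} is a projective morphism $f\colon X\to Z$ with connected fibers,
from a $3$-fold with terminal singularities to a smooth curve, such that $-K_X$
is nef and big on a general fiber. Its \emph{degree} $d$ is the value of $K^2$
on that fiber. We fix $o\in Z$ with local parameter $\tau$, and shrink $Z$
around $o$ when convenient. Write
$$f^*(o)=mF,$$
where $F$ is a Weil divisor and $m$ is maximal. The fiber has \emph{type}
$I_{r_1,\dots,r_n}$ if $r_1,\dots,r_n$ are the indices of those points of Reid's
basket \cite{R87} at which $F$ is not Cartier. By \cite[Theorem~1.1]{MP09}, if
$m>1$ then the type and the degree appear in the following list.
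$$
\begin{array}{l|c|l}
\text{type}&m&d\\ \hline
I_{2,3,6}&6&6\\
I_{5,5}&5&5\\
I_{2,4,4}&4&4,8\\
I_{3,3,3}&3&3,6,9\\
I_{2,2,2,2}&2&2,4,6,8\\
&&
\end{array}
\qquad\qquad
\begin{array}{l|c|l}
\text{type}&m&d\\ \hline
I_{3,6}&3&3,6,9\\
I_{9}&3&1,2,4,5,7,8\\
I_{2,2,4}&2&1,3,5,7,9\\
I_{4,4}&2&2,4,6,8\\
I_{2,6}&2&2,4,6,8\\
I_{8}&2&1,3,5,7,9
\end{array}
$$
Mori and Prokhorov showed that all types occur, except possibly $I_{2,6}$ and
$I_8$. We settle these two cases.

\begin{theorem}\label{types}
There are Mori fiber spaces $f\colon X\to Z$ with fibers of types $I_{2,6}$ and
$I_8$. That is, $X$ is terminal and $\bQ$-factorial, $-K_X$ is $f$-ample, and
$\rho(X/Z)=1$. Moreover, each of the eleven types occurs on a fibration with
$-K_X$ relatively ample.
\end{theorem}

The degree column, on the other hand, is not sharp. Call the fibration
\emph{nef} if $-K_X$ is $f$-nef.

\begin{theorem}\label{degrees}
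A pair $(\text{type},d)$ from the list occurs on a nef weak del Pezzo fibration
if and only if it is different from
$$(I_{2,6},\,8),\qquad (I_{3,6},\,9),\qquad (I_9,\,7).$$
The last two pairs do not occur on any weak del Pezzo fibration.
\end{theorem}

Thus a triple fiber through a single point of index $9$ is possible for a
family of quadrics, although it is impossible in degree $7$. If nefness on the
special fiber is dropped, our results decide every pair except $(I_{2,6},8)$.

\begin{example}
Let $f_4,g_6$ be general binary forms of degrees $4$ and $6$. In
$\bP(1,1,2,3,4)_{x,z,s,y,w}\times\bA^1_t$ consider the $3$-fold
$$tw=s^2+f_4(x,z),\qquad sw=y^2+g_6(x,z).$$
The involution which changes the signs of $s,y,w,t$ has exactly one fixed
point. The quotient is a del Pezzo fibration of degree $1$ whose double fiber
passes through one singular point, of type $\frac18(1,-1,1)$.
\end{example}

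In Section~\ref{s2} we prove Theorem~\ref{types} and construct the examples
that come from products and from weighted complete intersections.
Section~\ref{s3} treats the types $I_8$ and $I_9$ in high degree. In
particular, the other terminal quotient point of index $8$, namely
$\frac18(1,-1,3)$, occurs with general fiber $\bP^2$. The $3$-folds there are
torus quotients of affine complete intersections. Presentations of this kind
are used for extremal neighborhoods in \cite{M02} and \cite[\S3]{HTU17}.

Finally, in Section~\ref{s4} we exclude the three exceptional pairs. The trace
formula of Nicaise and Sebag \cite{NS07}, which goes back to A'Campo
\cite{A75}, lets us read the Lefschetz number of the monodromy from a few
monomials in the local equations of $F$. This disposes of two pairs. For the
third we combine it with vanishing theorems and, as in \cite{MP09}, with the
orbifold Riemann--Roch formula.

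\tableofcontents

\section{Cyclic quotients}\label{s2}

\subsection{Two operations}\label{operations}

If $d>0$ and $-K_X$ is nef on $F$, then the fibration is nef near $o$. Indeed,
$-K_X$ is then nef and big on the generic fiber, hence semiample there, and
this spreads out. Likewise, ampleness on $F$ implies $f$-ampleness near $o$.

Let $\cS\to\bA^1_t$ be a projective family of surfaces with reduced fiber $S$
over $0$, whose total space has isolated quotient singularities. Let $\sigma$
be an automorphism of $\cS$ of order $m$ which multiplies $t$ by a primitive
$m$-th root of unity. Assume that its nontrivial powers have finitely many
fixed points. We put
$$X=\cS/\langle\sigma\rangle\longrightarrow\bA^1_\tau,\qquad\tau=t^m.$$
The quotient map is \'etale in codimension $2$, so $K_X$ pulls back to $K_\cS$.
The special fiber is $mF$ with $F=S/\langle\sigma\rangle$. Since $F$ pulls back
to $(t=0)$, its Cartier index at the image of a point of $S$ is the order of
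the stabilizer of that point in $\langle\sigma\rangle$.

The second operation lowers the degree.

\begin{lemma}\label{lower}
Let $X\to Z$ be a nef fibration of degree $d$. Let $G$ be the normalization of
a component of $F$ of coefficient $1$, and let $A$ be the pullback of $-K_X$ to
$G$. Suppose that $A$ is numerically equivalent to an irreducible curve
$\Theta\subset G$, and that $X$ and $F$ are smooth at the image of a general
point of $\Theta$. If $0\le k\le A^2$ and $km<d$, then the type of $F$ occurs on
a nef fibration of degree $d-km$.
\end{lemma}

\begin{proof}
Choose $k$ general points of $\Theta$, and through each of them a smooth curve
in $X$ transversal to $F$. After passing to an \'etale neighborhood of $o$, we
may assume that these curves are disjoint and meet $F$ only at the chosen
points. Each has degree $m$ over $Z$. Blow them up. The singularities, the
multiplicity, and the type are unchanged, and the degree drops by $km$. The
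surface $G$ is blown up at the $k$ points, and $A$ is replaced by the strict
transform of $\Theta$. This is an irreducible curve of self-intersection
$A^2-k\ge0$, hence nef. The other components are unaffected.
\end{proof}

If $F$ is irreducible then $A^2=d/m$. In this case one curve $\Theta$ yields
all smaller positive degrees congruent to $d$ modulo $m$.

\subsection{Quotients of products}\label{products}

The types in the left half of the list arise from $\cS=S\times\bA^1$, cf.\
\cite{MP09}. We recall these examples because we are going to modify them. In
each of them, the stabilizer of a point acts on the tangent plane of $S$ with
weights $(1,-1)$, so $X$ is terminal.

\begin{enumerate}
\item Let $S=\bP^1\times\bP^1$ and $\sigma(x,y)=(y,-x)$. The points $(0,0)$ and
$(\infty,\infty)$ are fixed, and $\sigma^2$ also fixes $(0,\infty)$ and
$(\infty,0)$. So $\sigma$ gives $I_{2,4,4}$ and $\sigma^2$ gives $I_{2,2,2,2}$.
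The smooth anticanonical curve
$$C=\bigl(x-iy+xy(x+iy)=0\bigr)$$
is invariant and contains these four points.
\item Let $S=\bP^2$ and $\sigma=\mathrm{diag}(1,\omega,\omega^2)$, where
$\omega=e^{2\pi i/3}$. This gives $I_{3,3,3}$. The Fermat cubic is invariant.
\item An automorphism of order $5$ of the quintic del Pezzo surface gives
$I_{5,5}$.
\item Let $S$ be the toric del Pezzo surface of degree $6$, and let $\sigma$
rotate its fan by one step. The points with nontrivial stabilizer are the
identity of the torus, its two nontrivial points fixed by $\sigma^2$, and its
three points of order $2$. This gives $I_{2,3,6}$.
\end{enumerate}

In all cases $-K_X$ is relatively ample. By Lemma~\ref{lower}, applied to the
images of the invariant curves in (1) and (2), these five types occur in all
listed degrees.

Now we change the type by extracting a divisor of smaller multiplicity.

\begin{proposition}\label{blowups}
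The following occur on nef fibrations: $I_{4,4}$ with $d=2,4,6,8$; $I_{3,6}$
with $d=3,6$; and $I_{2,6}$ with $d=4,6$. For $(I_{4,4},8)$ one can take $-K_X$
relatively ample.
\end{proposition}

\begin{proof}
Throughout, $W$ is the strict transform of the reduced special fiber and $E$ is
the exceptional divisor.

\emph{Type $I_{4,4}$.} Take the above fibration of type $I_{2,4,4}$ and degree
$d=8$ or $4$, and blow up its point $\frac12(1,1,1)$. The new fiber is
$2(2W+E)$, and $2W+E$ fails to be Cartier exactly at the two points of index
$4$. On $E\simeq\bP^2$ the anticanonical divisor restricts to a line. On $W$,
it pulls back to the strict transform of $C$ in a blowup of $\bP^1\times\bP^1$.
The centers are $(0,\infty)$, $(\infty,0)$ and, if $d=4$, a general orbit on
$C$. This curve has self-intersection $d-2>0$, so the fibration is nef. For
$d=8$ the blowup is a del Pezzo surface, so $-K$ is ample. Lemma~\ref{lower}
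with $G=E$ and $k=1$ gives the degrees $6$ and $2$.

\emph{Type $I_{3,6}$.} In example (4), blow up the point of index $2$. The new
fiber is $3(2W+E)$, of type $I_{3,6}$. On $W$, the anticanonical divisor pulls
back to the anticanonical class of $\bP^2$ blown up at the three coordinate
points and at $(-1:1:1)$, $(1:-1:1)$, $(1:1:-1)$. No four of these points are
collinear, so this class is nef. Again $-K|_E$ is a line, and
Lemma~\ref{lower} gives the degree $3$.

\emph{Type $I_{2,6}$, $d=6$.} In example (4), the point of index $3$ is
$\frac13(1,2,1)$ in coordinates $(x,y,t)$. Take its weighted blowup with
weights $\frac13(1,2,1)$. It is terminal, with discrepancy $\frac13$
\cite{K96}. The new fiber is $2(3W+E)$. Here $3W+E$ is the pullback of three
times the old reduced fiber, so the type is $I_{2,6}$. The divisor $-K$ is
ample on $E$. On $W$ it pulls back to $-K_S-e_1-e_2$, where $e_1,e_2$ are the
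exceptional curves of $(1,2)$-weighted blowups of two points $p_1,p_2$ of the
torus. On the strict transform of a curve $B\subset S$ this class has degree at
least
$$-K_S\cdot B-\operatorname{mult}_{p_1}B-\operatorname{mult}_{p_2}B.$$
This is nonnegative, because the ordinary blowup of $p_1,p_2$ is the blowup of
$\bP^2$ at five points with no four collinear.

\emph{Type $I_{2,6}$, $d=4$.} Consider
$$S=(y_1^2=x_1^2+2x_0x_2,\quad y_2^2=x_2^2+2x_0x_1)\subset\bP^4.$$
It is smooth, since the discriminant of the pencil is proportional to
$\lambda\mu(\lambda^3+\mu^3)$. Let $\sigma$ act on $(x_0,x_1,x_2,y_1,y_2)$ with
eigenvalues $(1,\omega,\omega^2,-\omega,-\omega^2)$. It fixes $(1:0:0:0:0)$,
with tangent eigenvalues $-\omega,-\omega^2$. The involution $\sigma^3$ has
three more fixed points, which form one orbit. The element $\sigma^4$ has four
more fixed points, forming the orbits $(0:1:0:\pm1:0)$ and $(0:0:1:0:\pm1)$. It
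acts on the tangent planes at these by the scalars $\omega$ and $\omega^2$
respectively. Hence $(S\times\bA^1)/\langle\sigma\rangle$ has four singular
points:
$$\textstyle\frac16(1,-1,1),\quad\frac12(1,1,1),\quad\frac13(1,1,2),\quad
\frac13(1,1,1).$$
Blow up the last one. This is crepant, so the result is terminal and nef. Its
fiber is $2(3W+E)$, and $3W+E$ is non-Cartier exactly at the points of index
$2$ and $6$.
\end{proof}

\subsection{Weighted complete intersections}

Below $f_k$ and $g_k$ are general binary forms of degree $k$ in $x,z$. We
define $\cS\subset\bP\times\bA^1_t$ by the given equations, where $\bP$ has
coordinates $(x,z,s,y,w)$. The automorphism $\sigma$ is diagonal, and we list
its eigenvalues on $(x,z,s,y,w;t)$.
\begin{enumerate}
\item[(a)] $\bP=\bP(1,1,1,2,3)$, \ $\sigma=(-1,-1,1,-1,1;-1)$,
$$tw=sy+s^2f_1+f_3,\qquad sw=y^2+s^4+s^2g_2+g_4.$$
\item[(b)] $\bP=\bP(1,1,2,3,4)$, \ $\sigma=(1,1,-1,-1,-1;-1)$,
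$$tw=s^2+f_4,\qquad sw=y^2+g_6.$$
\item[(c)] $\bP=\bP(1,1,1,1,2)$, \
$\sigma=(\omega,\omega,1,\omega^2,1;\omega^2)$,
$$tw=sy+f_2,\qquad sw=y^3+s^3+g_3.$$
\end{enumerate}

\begin{proposition}\label{wci}
The quotients $X=\cS/\langle\sigma\rangle$ are terminal, $-K_X$ is relatively
ample, and $F$ is irreducible. The pairs $(\text{type},d)$ are $(I_{2,6},2)$,
$(I_8,1)$, and $(I_{3,6},3)$ respectively.
\end{proposition}

\begin{proof}
By Bertini's theorem, $\cS$ and $S$ are smooth outside $x=z=0$. On the locus
$x=z=0$ the equations force $w\ne0$. There the first equation has nonzero
$t$-derivative, while the second does not involve $t$ and has nonzero gradient
in $(s,w)$. So $\cS$ is quasi-smooth. The only point of $\cS$ with nontrivial
isotropy in $\bP$ is
$$P=(0:0:0:0:1),\qquad t=0.$$
The surface $S$ is a connected complete intersection with isolated
singularities, so it is normal and irreducible. Adjunction gives
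$-K_\cS=\cO(1)$ and $d=2,1,3$ respectively.

A fixed point of $\sigma$ has $t=0$. If $(x,z)\ne0$, comparing the eigenvalues
with the weights gives $s=y=w=0$. Then two general binary forms would have a
common zero, which is absurd. The points of $S$ with $x=z=0$ are $P$ and, in
cases (a) and (c), the point $Q=(0:0:1:0:1)$. Both are fixed.

At both points the equations express the remaining variables through $x,y,z$.
At $P$, the isotropy group and $\sigma$ generate a cyclic group of order
$r=6,8,6$ respectively, acting on $(x,y,z)$ as $\frac1r(1,-1,1)$. At $Q$ the
action is $\frac12(1,1,1)$ in case (a) and $\frac13(1,-1,1)$ in case (c).
\end{proof}

\begin{example}\label{224}
Let $\cS=(tw=xz+y^2)\subset\bP(1,1,1,2)_{x,y,z,w}\times\bA^1_t$ be the usual
degeneration of $\bP^2$ to $\bP(1,1,4)$. Let $\sigma$ change the signs of
$y,w,t$. Its fixed points are the $x$-, $z$-, and $w$-vertices of $S$. Their
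images are two points $\frac12(1,1,1)$ and one point $\frac14(1,-1,1)$. So we
get $(I_{2,2,4},9)$ with $-K_X$ relatively ample. The invariant anticanonical
curve $yw+x^3+z^3=0$ on $S$ is irreducible, since it becomes
$pqw+p^6-q^6=0$ under $(x,y,z)=(p^2,pq,-q^2)$. By Lemma~\ref{lower}, the type
$I_{2,2,4}$ occurs in all odd degrees.
\end{example}

\begin{proof}[Proof of Theorem~\ref{types}]
Examples with $-K_X$ relatively ample are given in \S\ref{products},
Propositions~\ref{blowups} and~\ref{wci}, and Example~\ref{224}. It remains to
turn (a) and (b) into Mori fiber spaces.

Let $V$ be the affine space whose coordinates are $\tau$ and the coefficients
of all $f_k,g_k$. Taking the quotient by $\sigma$ gives a family over $V$. Fix
a general $t$ and eliminate $w$. We obtain
\begin{align*}
\Bigl(y-\frac{s^2}{2t}\Bigr)^2&=\Bigl(\frac1{4t^2}-1\Bigr)s^4
+\frac{s^3f_1+sf_3}{t}-s^2g_2-g_4&&\text{in case (a)},\\
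y^2&=\frac{s^3+sf_4}{t}-g_6&&\text{in case (b)}.
\end{align*}
In case (a), the branch curves fill an open subset of the space $\bP^{14}$ of
plane quartics. In case (b), we get all Weierstrass equations of del Pezzo
surfaces of degree $1$. Marked del Pezzo surfaces of a given degree form an
irreducible family. Hence the monodromy on $K^\perp\subset\Pic$, together with
$-1$, generates the Weyl group of $E_7$ or $E_8$ respectively (see
\cite[Chapter~8]{D12}). The Weyl group acts irreducibly, so the monodromy has
no nonzero invariants in $K^\perp$.

By the Zariski--Lefschetz theorem, a general line $Z\subset V$ has the same
monodromy group. Use $\tau$ as the coordinate on $Z$, and let $X\to Z$ be the
restricted family. Its equations differ from those of Proposition~\ref{wci} by
multiples of $t^2$, so the description of the special fiber and of the
singularities along it is unchanged. The generic fiber has Picard number $1$,
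and after shrinking $Z$ all fibers are irreducible. Thus every Weil divisor is
$\bQ$-linearly equivalent over $Z$ to a multiple of $K_X$. So $X$ is
$\bQ$-factorial and $\rho(X/Z)=1$.
\end{proof}

\section{Fibers through one point of index 8 or 9}\label{s3}

In this section $\sigma$ permutes the components of $S$ cyclically. This
confines its fixed points to the intersection of all components.

\subsection{A degeneration of the plane}

Write
$$U=(a_1b_1=x^2+uv,\quad a_2b_2=x^2-uv)\subset\bA^7.$$
Let $(\lambda,\mu)\in\bG_m^2$ act with weights
$$
\begin{array}{c|ccc|ccc|c}
 &a_1&b_2&v&a_2&b_1&u&x\\ \hline
\lambda&0&2&1&0&2&1&1\\
\mu&1&1&1&-1&-1&-1&0
\end{array}
$$
Let $\cS$ be the GIT quotient of $U$ for the character $\lambda$. It is
projective over $\bA^1_t$, where $t=a_1a_2$. With $\zeta=e^{2\pi i/8}$, define
$$\sigma\colon(a_1,a_2,b_1,b_2,u,v,x)\mapsto
(ia_2,ia_1,b_2,b_1,\zeta^{-1}v,\zeta^{-1}u,\zeta x).$$
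This map interchanges the two equations up to a factor, normalizes the torus,
and preserves the character $\lambda$. Its square is the element $(i,-1)$ of
the torus. So it induces an involution of $\cS$ with $t\mapsto-t$.

\begin{proposition}\label{eight}
The type $I_8$, with the point $\frac18(1,-1,3)$, occurs on nef fibrations of
degrees $9,7,5,3,1$.
\end{proposition}

\begin{proof}
If $x\ne0$ on $U$, then $a_1b_1\ne0$ or $a_2b_2\ne0$. So a point of $U$ is
semistable if and only if some product of a variable from $\{a_1,b_2,v\}$ and a
variable from $\{a_2,b_1,u\}$, other than $a_1a_2$, is nonzero. A singular
point of $U$ lies on the vertex of one of the four singular quadrics of the
pencil, and therefore on a coordinate axis. Thus the semistable locus is
smooth.

Going through the eight products, we find that a nontrivial element of a
stabilizer is one of the following.
\begin{itemize}
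\item A power of $(i,-1)$. Then $x=u=v=0$, and semistability forces $a_1=a_2=0$
and $b_1b_2\ne0$. Call this point $P$. Its chart $b_1=b_2=1$ is
$\bA^3_{x,u,v}/\frac14(1,-1,-1)$.
\item The element $(-1,-1)$. Then only $u,v$ can be nonzero and $uv=0$, so this
case does not occur.
\item An element of order $3$. Then only $b_2,u$ or only $b_1,v$ are nonzero.
The chart $b_2=u=1$ is $\bA^3_{a_1,b_1,x}/\frac13(1,1,1)$, and the other point
is the image of its origin under $\sigma$.
\end{itemize}
So $\cS$ has three singular points. By adjunction, $-K_\cS$ corresponds to the
character $\lambda^3$, and is relatively ample. For $t\ne0$ we can set $a_1=1$
and solve for $b_1,b_2$. Hence the general fiber is $\bP^2_{x,u,v}$.

The special fiber is $S_1+S_2$, where $S_j=(a_j=0)$, and $\sigma$ interchanges
$S_1$ and $S_2$. On the open subset $x\ne0$ of $S_1$ we can set $a_2=v=1$. Then
$u=-x^2$ and $b_2=2x^2$, so this subset is $\bG_m\times\bA^1$ with coordinates
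$x,b_1$. Its complement consists of the three curves
\begin{equation}\label{curves}
(u=a_2=0),\qquad(v=a_2=0),\qquad(u=b_2=0).
\end{equation}
So $S_1$ is reduced and irreducible. The first two curves make up
$S_1\cap S_2$. They are interchanged by $\sigma$ and meet only at $P$. Hence
$P$ is the only fixed point. There $\sigma$ has weights $(1,-1,3)$ modulo $8$
on $(x,u+v,u-v)$.

Thus $\cS/\langle\sigma\rangle$ has the singular points $\frac18(1,-1,3)$ and
$\frac13(1,1,1)$, and $F$ is Cartier at the second. The blowup of the second
point is crepant. It is a terminal nef fibration of degree $9$ and type $I_8$.

To lower the degree, consider the anticanonical section
$$h=ub_2+vb_1+(a_2v)^3.$$
It does not vanish at the points $\frac13(1,1,1)$, and does not vanish
identically on any curve in \eqref{curves}. On the open subset above it equals
$b_1+1-2x^4$. So it cuts out on $S_1$ an irreducible reduced curve $\Theta$
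meeting that subset. Lemma~\ref{lower} applies, with $A^2=9/2$.
\end{proof}

\subsection{Degenerations in degrees 8 and 4}

Let $I=\{0\}$ or $I=\{1,2\}$. Take variables $a_j,b_j$ for $j\in\bZ/3$ and
$y_k$ for $k\in I$, and write $g_j=a_jb_{j+1}b_{j+2}$. Let $U$ be defined by
$$y_k^2=g_0+\omega^kg_1+\omega^{2k}g_2\qquad(k\in I).$$
The torus
$T=\{(\lambda,\lambda_0,\lambda_1,\lambda_2)\mid\lambda_0\lambda_1\lambda_2=1\}$
acts by
$$a_j\mapsto\lambda_ja_j,\qquad b_j\mapsto\lambda\lambda_jb_j,\qquad
y_k\mapsto\lambda y_k.$$
Let $\cS$ be the GIT quotient for the character $\lambda$. It is projective
over $\bA^1_t$, where $t=a_0a_1a_2$. With $\zeta=e^{2\pi i/9}$, define $\sigma$
by the substitution
$$a_j\mapsto\zeta a_{j+1},\qquad b_j\mapsto b_{j+1},\qquad
y_k\mapsto\zeta^{5+3k}y_k.$$
Both sides of the $k$-th equation are multiplied by $\zeta^{1-3k}$, and
$\sigma^3$ is the element $(\omega^2,\omega,\omega,\omega)$ of $T$. So $\sigma$
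induces an automorphism of $\cS$ of order $3$ with $t\mapsto\omega t$.

\begin{proposition}\label{nine}
The quotient $X=\cS/\langle\sigma\rangle$ is terminal, $-K_X$ is relatively
ample, and the special fiber has type $I_9$. The degree is $8$ if $I=\{0\}$ and
$4$ if $I=\{1,2\}$. The type $I_9$ also occurs on nef fibrations of degrees
$5,2,1$.
\end{proposition}

\begin{proof}
If some $y_k\ne0$ then some $g_j\ne0$. So a point of $U$ is semistable if and
only if $(a_j,b_j)\ne(0,0)$ for every $j$ and not all $b_j$ vanish. Up to
$\sigma$ there are three cases.
\begin{itemize}
\item Only $b_0$ is nonzero. We can set $b_0=a_1=a_2=1$, and the stabilizer is
trivial. Since $g_1=b_2$ and $g_2=b_1$, the equations have independent
derivatives in $b_1,b_2$.
\item Only $b_0,b_1$ are nonzero. Then $g_0=g_1=0$ and $g_2\ne0$, so all $y_k$
are nonzero. The point is smooth and the stabilizer is trivial.
\item All $b_j$ are nonzero. Set $b_j=1$, which leaves a group $\mu_3$, and put
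$A_k=\sum_j\omega^{jk}a_j$. The equations read $A_k=y_k^2$ for $k\in I$. So the
chart is $\bA^3/\mu_3$, with coordinates $y_k$ ($k\in I$) of weight $1$ and
$A_k$ ($k\notin I$) of weight $2$. Call its origin $P$.
\end{itemize}
Thus $P$ is the only singular point of $\cS$. By adjunction, $-K_\cS$
corresponds to $\lambda^{3-|I|}$, and is relatively ample. For $t\ne0$ the
$a_j$ can be normalized to constants. So the general fiber is a quadric in
$\bP^3$, or an intersection of two quadrics in $\bP^4$.

The special fiber is $S_0+S_1+S_2$, where $S_j=(a_j=0)$. These divisors are
permuted cyclically and have only $P$ in common, so $P$ is the only fixed
point. The weight of $\sigma$ on $A_k$ is $1-3k$ modulo $9$. If $I=\{0\}$, the
coordinates $(A_2,y_0,A_1)$ have weights $(4,5,7)$, which gives
$\frac19(1,-1,4)$. If $I=\{1,2\}$, the coordinates $(A_0,y_1,y_2)$ give
$\frac19(1,-1,2)$.

On $S_0$ we can set $b_0=1$, and the equations become
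$$y_k^2=\omega^ka_1b_2+\omega^{2k}a_2b_1\qquad(k\in I).$$
They extract square roots of non-proportional irreducible quadrics on $\bA^4$.
So $S_0$ is normal and irreducible, and it is the normalization of $F$. Let
$\Theta\subset S_0$ be the anticanonical curve
$$a_1b_2-a_2b_1=(a_1a_2)^2\ \text{ if }I=\{0\},\qquad
y_1=a_1a_2\ \text{ if }I=\{1,2\}.$$
In both cases its preimage in $U\cap(b_0=1)$ is a double cover of an
irreducible hypersurface
$$\alpha a_1b_2+\beta a_2b_1=(a_1a_2)^2,\qquad\alpha\beta\ne0.$$
The cover extracts the square root of $\alpha'a_1b_2+\beta'a_2b_1$, where
$\alpha\beta'\ne\alpha'\beta$. This function is not a square, because after
eliminating $b_2$ it has degree one in $b_1$. Hence $\Theta$ is irreducible and
reduced, and $a_1a_2\ne0$ at its general point. Lemma~\ref{lower} gives the
remaining degrees.
\end{proof}

\section{The three exceptions}\label{s4}

A terminal point which is not a cyclic quotient, and at which $F$ is not
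Cartier, contributes to the type either two equal indices or the index $4$
\cite[\S6]{R87}. So for the types $I_{2,6}$, $I_{3,6}$, and $I_9$, the divisor
$F$ is non-Cartier only at cyclic quotient points $\frac1r(1,-1,b)$. We make no
assumption on $F$, which may be reducible or nonreduced.

\subsection{The Lefschetz number of the monodromy}

Let $R=\bC[[\tau]]$, let $K$ be its fraction field, and let $\varphi$ be a
topological generator of the absolute Galois group of $K$. Since $X_{\bar K}$
is a rational surface,
$$\Lambda:=\sum_q(-1)^q\Tr\bigl(\varphi\mid H^q(X_{\bar K},\bQ_\ell)\bigr)
=2+\Tr(\varphi\mid\Pic X_{\bar K}).$$
A \emph{weak N\'eron model} of $X_K$ is a smooth formal $R$-scheme $\fU$,
topologically of finite type, whose generic fiber is an open rigid subvariety
of $X_K$ containing all $K$-points. The trace formula says that $\Lambda$
equals the topological Euler number $e(\fU_0)$ of the special fiber of any such
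model. See \cite[Corollary~5.5]{NS07} and \cite[Proposition~6.3]{N11}.

Suppose that $m$ is prime, and that $F$ is non-Cartier only at cyclic quotient
points. At such a point $P\in\bA^3_{x_1,x_2,x_3}/\mu_r$ we have $\tau=t^m$,
where $t$ is a semi-invariant power series whose character $\psi$ has order
$m$. Put $n_P=r/m$. Call $g\in\mu_r$ \emph{admissible} if
$\psi(g)=e^{2\pi i/m}$. Write the eigenvalue of such a $g$ on $x_j$ as
$e^{2\pi iw_j}$ with $0<w_j<1$, and give $x_j$ the weight $w_j$. Every monomial
of $t$ then has weight in $\frac1m+\bZ_{\ge0}$. Let $t_g$ be the part of $t$ of
weight exactly $\frac1m$. It may be zero.

\begin{lemma}\label{lefschetz}
We have $\Lambda=\sum_P\Lambda_P$, where $P$ runs over the points at which $F$
is not Cartier and
$$\Lambda_P=\frac1{n_P}\sum_{g\ \mathrm{admissible}}
e\bigl((t_g=1)\subset\bA^3\bigr).$$
\end{lemma}

\begin{proof}
For admissible $g$, substitute $x_j=\tau^{w_j}\xi_j$ and put
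$$\fU_g=\Spf R\{\xi_1,\xi_2,\xi_3\}\big/
\bigl(\tau^{-1/m}t(\tau^{w_1}\xi_1,\tau^{w_2}\xi_2,\tau^{w_3}\xi_3)-1\bigr).$$
Its special fiber is $(t_g=1)$, which is smooth by Euler's identity. The group
$\ker\psi$, of order $n_P$, acts freely on it. The $\mu_r$-invariant functions
of $x$ lie in $R\{\xi\}$, so the generic fiber of $\fU_g/\ker\psi$ maps to
$X_K$. This map is an open immersion. Indeed, over $K(\tau^{1/r})$ the set of
points specializing to $P$ is
$$(t=\tau^{1/m},\ |x_j|<1)/\ker\psi,$$
and our map is the inclusion of the subdomain $|x_j|\le|\tau|^{w_j}$.

These subdomains are disjoint. Indeed, $\mu_r$ acts faithfully on each
coordinate, so distinct elements $g,g'$ have $w_j\ne w_j'$ for all $j$. At a
common point, every monomial of $t$ would then have absolute value less than
$|\tau|^{1/m}$.

A $K$-point extends to a formal section of $f$. This section meets $F$ at a
non-Cartier point $P$, since otherwise $\tau$ would be an $m$-th power in $R$.
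It lifts to $\bA^3$ over $R[\tau^{1/r}]$, and we can choose the lift so that
$t=\tau^{1/m}$. The substitution $\tau^{1/r}\mapsto e^{2\pi i/r}\tau^{1/r}$
acts on the lift by some $g\in\mu_r$. This $g$ is admissible, and
$x_j\in\tau^{w_j}R$. Hence the disjoint union of all $\fU_g/\ker\psi$ is a weak
N\'eron model.
\end{proof}

We will use the following count. If $c$ is a nonzero binary form of degree $k$
with $\nu$ distinct roots in $\bP^1$, then
\begin{equation}\label{binary}
e(c=1)=k(2-\nu)\le k.
\end{equation}

\subsection{Triple fibers}

\begin{proposition}\label{triple}
A fiber of type $I_{3,6}$ or $I_9$ has $\Lambda\le2$. In particular $d\ne7,9$.
\end{proposition}

\begin{proof}
At a point of index $3$ there is one admissible $g$, and $t_g$ is linear. So
$\Lambda_P\le1$.

A point of index $6$ is $\frac16(1,-1,1)$ in suitable coordinates $x,y,z$. The
series $t$ has no linear terms. So a monomial of weight $\frac13$ is quadratic
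in variables of weight $\frac16$, and $g$ generates $\mu_6$. Only one of the
two generators is admissible, and for it $t_g$ is a quadratic form in $x,z$ or
a multiple of $y^2$. By \eqref{binary}, $\Lambda_P\le1$.

At a point $\frac19(1,-1,b)$ there are again no linear terms, and every
admissible $g$ generates $\mu_9$. A monomial of weight $\frac13$ must contain a
variable of weight $\frac19$. Each of $x,y,z$ has this weight for exactly one
$g$. The elements corresponding to $x$ and $y$ are mutually inverse, so they
are not both admissible. Hence at most two admissible elements have $t_g\ne0$.
The weights of $x$ and $y$ add up to $1$, so $t_g$ involves at most two
variables $\xi,\eta$. It is a binary cubic, or it has the form
$\alpha\xi^3+\beta\xi\eta$ with $\beta\ne0$. In the latter case $e(t_g=1)=0$.
So each $g$ contributes at most $1$, and $\Lambda_P\le2$.

If $d=9$ then $\Lambda=3$. If $d=7$, the three classes $D$ with
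$D^2=K\cdot D=-1$ form a basis of the Picard lattice. They are permuted by
$\varphi$, and the one which meets the other two is fixed. So $\Lambda\ge3$.
\end{proof}

\subsection{Type $I_{2,6}$ in degree 8}

Let $X\to Z$ be a nef fibration with a fiber of type $I_{2,6}$. Let $P$ and $Q$
be its points of index $6$ and $2$.

\begin{lemma}\label{transfer}
If $(X,\frac12F)$ is klt at $P$, then it is klt everywhere.
\end{lemma}

\begin{proof}
Let $h\colon\cS\to Z'$ be the normalized base change $t^2=\tau$, with
involution $\sigma$ and special fiber $S$. The cover $\cS\to X$ is \'etale
outside $P$ and $Q$, and we use the same letters for the two fixed points of
$\sigma$. So $\cS$ is klt, and $-K_\cS$ is nef and big over $Z'$.

For an equivariant coherent sheaf $\cA$ supported on $S$, put
$$T(\cA)=\sum_q(-1)^q\Tr\bigl(\sigma\mid H^q(\cA)\bigr).$$
Suppose that the support avoids $P$ and $Q$. Then the two eigensheaves of $\cA$
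on $X$ differ by the torsion line bundle $\cO(F)$, so $T(\cA)=0$. It follows
that $T(\cA)$ depends only on the restriction of $\cA$ to a neighborhood of
$\{P,Q\}$. Indeed, the graph of an isomorphism on such a neighborhood extends
to an equivariant coherent subsheaf of the direct sum. Its two projections have
kernels and cokernels supported away from $P$ and $Q$.

Let $\pi\colon\tilde\cS\to\cS$ be an equivariant log resolution of $(\cS,S)$,
and put $B=\lfloor\frac12\pi^*S\rfloor$. Let $\cJ$ be the multiplier ideal of
$(\cS,\frac12S)$. Define
$$\cA=\cO_\cS/\cJ,\qquad\cA'=\omega_\cS/\pi_*\omega_{\tilde\cS}(-B).$$
Both sheaves vanish near $P$ by assumption. At $Q$ the $3$-fold $\cS$ is smooth
and $\sigma$ acts by $-1$ on the tangent space. So $\omega_\cS$ has an
anti-invariant generator there, and $\cA'=\cA\otimes\omega_\cS$. Hence
$$T(\cA')=-T(\cA).$$

Suppose that $\cJ\ne\cO_\cS$. By Nadel vanishing, $\cJ$ and $\cO_\cS$ have no
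higher direct images on $Z'$. Also $t\in\cJ$, so $h_*\cJ=(t)$. Therefore the
cohomology of $\cA$ consists of the constants, and $T(\cA)=1$.

On the other hand, $-B$ is $\bQ$-linearly equivalent to the fractional part of
$\frac12\pi^*S$. So both $\omega_{\tilde\cS}(-B)$ and $\omega_{\tilde\cS}$ have
no higher direct images under $\pi$. By Koll\'ar's theorem
\cite[Corollary~10.15]{K95}, their direct images $R^q(h\pi)_*$ are torsion
free. For $q\ne2$ these vanish generically, hence they vanish. For $q=2$, the
natural map between them is dual to
$$(h\pi)_*\cO_{\tilde\cS}\longrightarrow(h\pi)_*\cO_{\tilde\cS}(B).$$
This is an isomorphism, since $B$ is vertical, effective, and does not contain
the whole fiber $\pi^*S$. Thus $\cA'$ has no cohomology and $T(\cA')=0$, a
contradiction.
\end{proof}

\begin{proposition}\label{quadric}
A nef fibration with a fiber of type $I_{2,6}$ has $d\ne8$.
\end{proposition}

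\begin{proof}
Suppose that $d=8$.

\emph{Step 1: local equations.} We have $\Lambda_Q=1$ if $t$ has a linear term
at $Q$, and $\Lambda_Q=0$ otherwise. At $P=\frac16(1,-1,1)$ the series $t$ has
weight $3$ modulo $6$. So
$$t=c(x,z)+\gamma y^3+(\text{terms of degree}>3),$$
where $c$ is a cubic form. The three polynomials $t_g$ are $c$, $\gamma y^3$,
and $0$. By \eqref{binary} we have $\Lambda_P\le2$. Equality holds only if $c$
is a nonzero cube and $\gamma\ne0$.

Thus $\Lambda\le3$, and $\varphi$ acts nontrivially on the Picard lattice,
which has rank $2$. This excludes $\bF_1$ and $\bF_2$. So the general fiber is
$\bP^1\times\bP^1$, the monodromy interchanges the rulings, and $\Lambda=2$.
There are two cases:
\begin{enumerate}
\item[(A)] $\Lambda_P=\Lambda_Q=1$. Then $t$ has multiplicity $3$ at $P$ and
multiplicity $1$ at $Q$.
\item[(B)] $\Lambda_P=2$ and $\Lambda_Q=0$. Then in suitable coordinates the
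cubic part of $t$ at $P$ is $x^3+y^3$.
\end{enumerate}

\emph{Step 2: a boundary.} Let $\pi\colon Y\to X$ be a projective resolution of
all singular points other than $P$ and $Q$, and put $h=f\pi$. We still write
$F$ for the pullback of $F$, which is a Weil divisor. The divisor
$N=-\frac12\pi^*K_X$ is nef and big over $Z$. By Tsen's theorem, there is a
Weil divisor $L$ on $Y$ which restricts to $\cO(-1,-1)$ on a general fiber.
Then
\begin{equation}\label{adjoint}
L\sim_{\bQ,Z}K_Y+N+\Delta,
\end{equation}
where $\Delta$ is supported on the special fiber and $2\Delta$ is integral near
$P$ and $Q$. The relation \eqref{adjoint} is preserved if we add $\frac12F$ to
$\Delta$, or add an integral vertical divisor to both $L$ and $\Delta$. So we
may replace $\Delta$ by either of the fractional parts
$$\Delta_1=\{\Delta\},\qquad\Delta_2=\{\Delta+\tfrac12F\}.$$
Near $P$ and $Q$, comparing coefficients gives $2\Delta_1+2\Delta_2\le F$.

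We claim that one of the pairs $(Y,\Delta_j)$ is klt at both $P$ and $Q$. This
can be checked on the smooth local covers. In case (A), both pairs are klt at
$Q$. At $P$ one of the integral divisors $2\Delta_j$ has multiplicity at most
$1$, which proves the claim. In case (B), the restriction of $t$ to $z=0$
defines an ordinary triple point, with log canonical threshold $\frac23$. By
inversion of adjunction, $(X,\frac12F)$ is klt at $P$. By Lemma~\ref{transfer}
it is klt at $Q$ as well, and the claim follows from $\Delta_j\le\frac12F$.
From now on $\Delta$ is effective and klt at $P$ and $Q$.

\emph{Step 3: vanishing.} Let $\rho\colon\tilde Y\to Y$ be a log resolution of
$(Y,\Delta)$. For $k=0,1$ consider
$$\cJ_k=\rho_*\cO_{\tilde Y}\bigl(K_{\tilde Y}+
\lceil\rho^*(L-kF-K_Y-\Delta)\rceil\bigr)\subset\cO_Y(L-kF),$$
and let $\cK_k$ be the quotient. By \eqref{adjoint} and Kawamata--Viehweg
vanishing, $R^qh_*\cJ_k=0$ for $q>0$. The sheaf $h_*\cJ_k$ is torsion free and
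generically zero, so it vanishes too. Hence
$$R^qh_*\cO_Y(L-kF)=H^q(\cK_k)\quad\text{for all }q.$$
The sheaves $\cK_k$ are supported on the non-klt locus of $(Y,\Delta)$, which
lies in the special fiber and avoids $P$ and $Q$. Near this locus $\cO(F)$ is a
torsion line bundle and $\cK_1=\cK_0\otimes\cO(-F)$. So
$\chi(\cK_0)=\chi(\cK_1)$. For the sheaf $\cG=\cO_Y(L)/\cO_Y(L-F)$ we obtain
$$\chi(\cG)=0.$$

\emph{Step 4: Riemann--Roch.} Compactify $h$ to a fibration of a projective
$3$-fold which is smooth outside $P$ and $Q$. Reid's formula
\cite[Theorem~10.2]{R87} for a Weil divisor $D$ reads
$$\chi(D)=\chi(\cO)+\tfrac1{12}D(D-K)(2D-K)+\tfrac1{12}D\cdot c_2
+c_P(D)+c_Q(D).$$
If $D\sim kK$ at a point $\frac1r(1,-1,1)$, with $0\le k<r$, then the local
term is
$$-k\,\frac{r^2-1}{12r}+\sum_{j=1}^{k-1}\frac{j(r-j)}{2r}.$$
We compute $\chi(\cG)=\chi(L)-\chi(L-F)$. Since $2F$ is a fiber, the global
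terms contribute $\frac12\chi\bigl(\bP^1\times\bP^1,\cO(-1,-1)\bigr)=0$. At $Q$
we have $F\sim K$, and the values of the local term are $0,-\frac18$. At $P$ we
have $F\sim3K$, and the values for $k=0,\dots,5$ are
$$0,\quad-\tfrac{35}{72},\quad-\tfrac{40}{72},\quad-\tfrac{27}{72},\quad
-\tfrac{8}{72},\quad\tfrac{5}{72}.$$
So $Q$ contributes $\pm\frac18$, and $P$ contributes $\pm\frac38$ or
$\pm\frac58$. Hence $\chi(\cG)\ne0$, contradicting Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degrees}]
The three pairs are excluded by Propositions~\ref{triple} and~\ref{quadric},
and the former does not use nefness. The five types in the left half of the
list are constructed in all degrees in \S\ref{products}. The types $I_{4,4}$
and $I_{3,6}$ are covered by Proposition~\ref{blowups}, the type $I_{2,6}$ by
Propositions~\ref{blowups} and~\ref{wci}, the type $I_{2,2,4}$ by
Example~\ref{224}, and the types $I_8$ and $I_9$ by Propositions~\ref{eight}
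and~\ref{nine}.
\end{proof}

\begin{remark}
The two singularities allowed in type $I_8$ behave differently. By
Proposition~\ref{eight}, the point $\frac18(1,-1,3)$ occurs in every odd
degree. At the point $\frac18(1,-1,1)$, the only $t_g$ which can be nonzero are
a quartic form in $x,z$ and a multiple of $y^4$. So $\Lambda\le2$ and
$d\ne7,9$. This point occurs in degree $1$ by Proposition~\ref{wci}. We have
not decided whether it occurs in degrees $3$ and $5$.
\end{remark}

\end{document}
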